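\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Cohom}{\operatorname{Cohom}}
\newcommand{\spine}{\operatorname{spine}}

\title{Smooth $G$-Invariant Minimal Hypersurfaces in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a compact Lie group $G$ act on a closed manifold $M$ with cohomogeneity three or four. We prove that an open and dense set of the invariant metrics of positive Ricci curvature admit a smooth, closed, embedded, $G$-invariant minimal hypersurface. There is no restriction on the dimension of $M$ or on the singular orbits. The same holds in every cohomogeneity at least three if all orbits have codimension at most ten.
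\end{abstract}
\maketitle

\section{Introduction}

By the work of Almgren, Pitts \cite{Pitts} and Schoen--Simon \cite{SS}, every closed Riemannian manifold $M^{n+1}$, $n\geq2$, contains a minimal hypersurface whose singular set has dimension at most $n-7$. For $n\geq7$ one hopes to remove the singularities by perturbing the metric. For minimizers this was done by Hardt--Simon \cite{HS} and Smale \cite{Smale} when $n+1=8$, by Chodosh--Mantoulidis--Schulze \cite{CMS1,CMS2} when $n+1=9,10$, and by these authors and Z.~Wang \cite{CMSW} when $n+1=11$. For min-max hypersurfaces, dimension $8$ was treated by Chodosh--Liokumovich--Spolaor \cite{CLS} and Li--Wang \cite{LW}. Dimensions $9$, $10$, $11$ were treated under positive Ricci curvature by Caniato--Gaudet--Sarnataro--Schulze--Talipov \cite{CGSST}.

Now let a compact Lie group $G$ act by isometries, and let $\Cohom(G)$ be the codimension of a principal orbit. Invariant minimal hypersurfaces were constructed by Liu \cite{Liu}, by T.~Wang \cite{W1,W2} and by Caju--Gaspar--Marx-Kuo \cite{CGM}. The smooth existence theorem of \cite{W2} assumes $\Cohom(G)\geq3$ and $n\leq6$, and it is remarked there that it suffices for \emph{all} orbits to have codimension between $3$ and $7$. A small cohomogeneity alone does not prevent singularities, since the Simons cone is invariant under an action of cohomogeneity two. This leaves the following problem.

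\begin{question}\label{Q}
Does a $G$-manifold of small cohomogeneity but arbitrary dimension contain a smooth, embedded, $G$-invariant minimal hypersurface?
\end{question}

Throughout, $M^{n+1}$ is closed and connected, and $G$ is a compact, possibly disconnected, Lie group acting smoothly with $\Cohom(G)\geq3$. Let $\mathcal M^G_+$ be the space of invariant metrics of positive Ricci curvature, with the $C^\infty$ topology. We consider the condition
\begin{equation}\tag{H}\label{H}
\Cohom(G)\leq4,\quad\text{or}\quad\operatorname{codim}(G\cdot p)\leq10\ \text{ for all }p\in M.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{H}. There is an open and dense set $\mathcal O\subset\mathcal M_+^G$ such that every metric in $\mathcal O$ admits a nonempty, smooth, closed, embedded minimal hypersurface bounding a $G$-invariant domain. Every metric in $\mathcal M^G_+$ is a smooth limit of metrics in $\mathcal O$ conformal to it.
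\end{theorem}

For example, the theorem applies to $SO(k_1)\times\dots\times SO(k_5)$ acting on $S^{k_1+\dots+k_5-1}$, for arbitrary $k_i$. It also applies to every finite group action in dimensions $8$, $9$ and $10$. It follows from the next two results. The first needs neither \eqref{H} nor genericity, and the second needs no curvature assumption.

\begin{theorem}\label{minmax}
For every $g\in\mathcal M_+^G$ there is an invariant open set $E$ whose boundary $\Sigma$ is a nonempty connected minimal hypersurface with $\dim\sing\Sigma\leq n-7$, and which minimizes perimeter in a neighborhood of $\sing\Sigma$.
\end{theorem}

\begin{theorem}\label{smoothing}
Assume \eqref{H}. Let $g$ be any invariant metric, and let $E$ and $\Sigma$ have the properties listed in Theorem \ref{minmax}. Then there are invariant functions $f_j\to0$ in $C^\infty(M)$ and invariant open sets $E_j\to E$ in $L^1$ such that $\partial E_j$ is smooth, embedded and minimal for $e^{2f_j}g$.
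\end{theorem}

Theorem \ref{main} is only a partial answer to Question \ref{Q}. We do not remove the genericity or the curvature assumption, and we do not treat free boundaries. The method stops at cohomogeneity four because the exponent in Proposition \ref{holder} is only slightly larger than $2$.

The proofs adapt several known ideas. Trading an unstable direction against a local improvement comes from \cite{CLS}. Its use to reduce min-max regularity to a Plateau problem comes from \cite{CGSST}. The Allen--Cahn paths in Section \ref{S3} are modeled on those of Bellettini \cite{Bel}. For earlier multiplicity one results in positive Ricci curvature, see also \cite{Zhou,W3}. The separation and cone-splitting arguments of Section \ref{S4} follow \cite{CMS1,CMS2}. What is new is the equivariant form of these steps. The singularities are counted in the orbit space, one orbit type at a time, and so the conclusion does not depend on $n$.

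\subsection{Outline}
Section \ref{S2} collects facts about minimizing boundaries and invariant cones. Section \ref{S3} proves Theorem \ref{minmax}. Section \ref{S4} proves Theorems \ref{smoothing} and \ref{main}.

\section{Preliminary}\label{S2}

\subsection{Basic notations}
We write $P(F)$ for the perimeter of $F$, and $\partial F$ for the support of its perimeter measure. The area of a hypersurface $\Sigma$ is $|\Sigma|$. For $K\subset M$, let $N_r(K)=\{\dist(\cdot,K)<r\}$. Let $G_p$ be the isotropy group of $p$, and $\mathbf N_p$ the normal space of $G\cdot p$ at $p$. By the slice theorem, $G_p$ acts on $\mathbf N_p$ with cohomogeneity $\Cohom(G)$. Every orbit has dimension at most $n-2$.

We use the following standard capacity estimate. Let $V$ be a stationary integral $n$-varifold and $K$ a compact set with $\cH^{n-2}(K)<\infty$. Then there are smooth functions $0\leq\phi_i\leq1$, vanishing near $K$, with
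\begin{equation}\label{cap}
\int\big(1-\phi_i+|\nabla\phi_i|^2\big)\,d\|V\|\to0 .
\end{equation}
If $V$ and $K$ are invariant, averaging makes the $\phi_i$ invariant.

\subsection{Minimizing boundaries}
We recall four facts.
\begin{itemize}
\item[(M1)] For smooth $h$, a local minimizer of $P(F)-\int_Fh$ has smooth boundary of mean curvature $h$, outside a closed set of dimension at most $n-7$. Such minimizers are compact under smooth convergence of $h$ and the metric. The perimeter measures and the boundaries converge, the densities are upper semicontinuous, and the convergence is smooth with multiplicity one near regular points of the limit \cite{Maggi}.
\item[(M2)] If $F\subset F'$ are perimeter minimizing near $x\in\partial F\cap\partial F'$, then $F=F'$ near $x$ \cite{Simon,Ilm}.
\item[(M3)] The boundary of a perimeter minimizer in $\R^{n+1}$ is connected, and so is its regular part \cite{BG}. Hence two nested minimizers in $\R^{n+1}$ whose boundaries meet are equal.
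\item[(M4)] For $y\in\Sigma$, let $r_\Sigma(y)$ be the supremum of those $r$, below the injectivity radius, for which $\Sigma\cap B_r(y)$ is smooth with $|A|\leq1/r$. This quantity is continuous under convergence of minimizing boundaries \cite[Section 2.2]{CMS1}.
\end{itemize}

The next lemma replaces the averaging argument of Fleming and Lawson \cite{Lawson}.

\begin{lemma}\label{largest}
Let $E$, a compact set $K$, and a smooth function $h\geq0$ be invariant. For $t\geq0$, consider $J_t(F)=P(F)-t\int_Fh$ among all sets with $F\Delta E\subset K$. There is a largest minimizer $E_t$. It is invariant, and $E_t\subset E_{t'}$ for $t\leq t'$.
\end{lemma}

\begin{proof}
For $t\leq t'$, submodularity of the perimeter gives
\[
J_t(F\cap F')+J_{t'}(F\cup F')\leq J_t(F)+J_{t'}(F').
\]
So the union of a minimizer of $J_t$ and a minimizer of $J_{t'}$ minimizes $J_{t'}$. A minimizer of maximal volume therefore contains all others. It is unique, hence invariant, and it increases with $t$.
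\end{proof}

In particular, an invariant set that minimizes perimeter in an invariant open set among invariant competitors does so among all competitors.

\subsection{Invariant cones}
The \emph{spine} of a cone is the space of translations that preserve it.

\begin{lemma}\label{spine}
Assume \eqref{H}. Let an invariant set $F$ be minimizing near a singular point $x\in\partial F$, and let $C$ be a tangent cone at $x$. Then $C=T_x(G\cdot x)\times C'$ with $C'\subset\mathbf N_x$. The $G_x$-fixed vectors in $\spine C'$ form a space of dimension at most $2$.
\end{lemma}

\begin{proof}
Under blow-up, the Killing fields of the action converge to the constant fields in $T_x(G\cdot x)$. This gives the splitting. The nonflat minimizing cone $C'$ bounds a $G_x$-invariant set. Its spine has dimension at most $\dim\mathbf N_x-8$, which settles the case $\dim\mathbf N_x\leq10$.

In general, let the fixed part of the spine have dimension $j$. On its orthogonal complement in $\mathbf N_x$, the group $G_x$ acts with cohomogeneity $\Cohom(G)-j$. If this number is at most $1$, then the complement has dimension at most one, or $G_x$ is transitive on its unit sphere. In neither case can it contain a nonflat invariant hypercone. Hence $j\leq\Cohom(G)-2$.
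\end{proof}

For a constant $\rho=\rho(n)$ to be chosen, put
\[
\cR(\Sigma,x,r)=\{y\in\Sigma:\ r/2\leq\dist(y,x)\leq r,\ r_\Sigma(y)\geq\rho r\}.
\]
The following is a form of the decay estimate in \cite[Section 3]{CMS1}. We include the proof.

\begin{lemma}\label{jacobi}
For $n\geq7$ there are $\kappa>1$, $\rho>0$ and $C_0$, depending only on $n$, with the following property. Every nonflat minimizing cone $C\subset\R^{n+1}$ has a point $z$ with $|z|=3/4$ and $r_C(z)>\rho$, such that every positive Jacobi field $u$ on $\reg C$ satisfies
\[
u(\Lambda z)\leq C_0\Lambda^{-\kappa}u(y)\qquad\text{for all }\Lambda\geq1,\ y\in\cR(C,0,1).
\]
\end{lemma}

\begin{proof}
By Zhu \cite{Zhu}, the Dirichlet eigenvalues of $-\Delta-|A|^2$ on compact domains in the regular part of the link have infimum at most $-(n-1)$. Choose a smooth domain $\Omega$ whose first eigenvalue is less than $-(n-2)$. Nearby cones have nearby domains with the same property, and the set of nonflat minimizing cones is compact. So there is $\rho(n)$ such that $\Omega$ can always be chosen with $r_C>\rho$ on $\frac34\Omega$. By compactness, (M3), (M4) and the Harnack inequality, there is also $C_1(n)$ such that $\sup u\leq C_1\inf u$ on $\cR(C,0,1)$.

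Let $\psi\geq0$ be the first eigenfunction of $\Omega$, with $\int\psi=1$, and put $w(r)=\int_\Omega u(r\theta)\psi(\theta)\,d\theta$. Since $u>0$ and $\partial_\nu\psi\leq0$ on $\partial\Omega$, Green's formula gives
\[
r^2w''+(n-1)rw'+(n-2)w\leq0 .
\]
Let $\kappa$ be the smaller root of $\kappa^2-(n-2)\kappa+(n-2)$. Then $1<\kappa<(n-2)/2$. The function $\zeta=r^\kappa w$ satisfies $(r^{n-1-2\kappa}\zeta')'\leq0$, and $n-1-2\kappa>1$. If $\zeta'$ were positive somewhere, integration toward $r=0$ would make $\zeta$ negative. So $\zeta$ is nonincreasing. For $z\in\frac34\Omega$ we obtain
\[
u(\Lambda z)\leq C_1w(\tfrac34\Lambda)\leq C_1\Lambda^{-\kappa}w(\tfrac34)\leq C_1^2\Lambda^{-\kappa}u(y).\qedhere
\]
\end{proof}

\section{The equivariant min-max construction}\label{S3}

In this section we prove Theorem \ref{minmax}. The universal cover of $M$ is compact. The group of all lifts of the isometries given by $G$ is a compact Lie group of the same cohomogeneity, and it contains the deck group. The conclusion for the cover descends to $M$. We may therefore assume that $M$ is simply connected.

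\subsection{The mountain pass}
Let $W$ be a smooth even potential equal to $(1-s^2)^2/4$ on $[-2,2]$, with $W''$ bounded and $W''\geq1$ for $|s|\geq2$. Put
\[
\cE_\ep(u;U)=\frac1\sigma\int_U\frac\ep2|\nabla u|^2+\frac{W(u)}\ep,\qquad \sigma=\int_{-1}^1\sqrt{2W},
\]
and $\cE_\ep(u)=\cE_\ep(u;M)$. Fix smooth, odd, nondecreasing functions $q_\ep$, equal to $1$ on $[\ell,\infty)$ with $\ell=\sqrt\ep$, whose one-dimensional energy tends to $1$.

Let $H^1_G$ be the space of invariant $H^1$ functions. Let $c_\ep$ be the infimum of $\max\cE_\ep$ over all paths from $1$ to $-1$ in $H^1_G$, and set $\omega=\limsup_{\ep\to0}c_\ep$. Then $\omega>0$, because $c_\ep$ is at least the mountain pass value without symmetry, which is bounded below \cite{Gua}. The paths $q_\ep(\dist(\cdot,G\cdot p)-t)$ show that $\omega<\infty$.

The mountain pass theorem with index bound \cite{LS}, applied in $H^1_G$ as in \cite{Gua,CGM}, gives critical points $u_\ep$ of energy $c_\ep$ and of index at most one in $H^1_G$. By symmetric criticality they solve the Allen--Cahn equation, and $|u_\ep|\leq1$. Take a sequence $\ep\to0$ with $c_\ep\to\omega$. By \cite{HT,Gua}, along a subsequence:
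\begin{itemize}
\item $\sigma^{-1}\ep|\nabla u_\ep|^2\,d\mathrm{vol}\to\|V\|$, where $V$ is an invariant stationary integral varifold of mass $\omega$;
\item $u_\ep$ converges in $L^1$ to an invariant function $u_*$ with values $\pm1$, locally constant off $\operatorname{spt}\|V\|$;
\item the multiplicity of $V$ is even almost everywhere off the jump set of $u_*$.
\end{itemize}

\begin{lemma}\label{stable}
There is $r>0$ such that, for small $\ep$ in the sequence, $u_\ep$ is stable in every tube $N_r(G\cdot p)$.
\end{lemma}

\begin{proof}
If $u_\ep$ is unstable in an invariant open set, then averaging a nonnegative first eigenfunction gives an invariant negative direction there. So $u_\ep$ is stable in at least one of any two disjoint invariant open sets.

If the lemma fails, then along a subsequence $u_\ep$ is unstable in tubes that shrink to an orbit $O$. It is then eventually stable on each compact subset of $M\setminus O$. Test stability with $|\nabla u_\ep|\phi$, where $\phi\in C_c^\infty(M\setminus O)$. The Bochner formula gives
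\[
\int\Ric(\nabla u_\ep,\nabla u_\ep)\phi^2\leq\int|\nabla u_\ep|^2|\nabla\phi|^2 .
\]
In the limit, $(\min\Ric)\int\phi^2\,d\|V\|\leq\int|\nabla\phi|^2\,d\|V\|$. This contradicts \eqref{cap}, since $\dim O\leq n-2$.
\end{proof}

By Tonegawa--Wickramasekera \cite{TW} (see \cite{Gua} for manifolds), $\Sigma=\operatorname{spt}\|V\|$ is an embedded, locally stable minimal hypersurface outside a closed set $S=\sing\Sigma$ of dimension at most $n-7$. The Frankel theorem for such hypersurfaces \cite[Section 2]{Zhou} shows that $\reg\Sigma$ is connected. Hence
\begin{equation}\label{mult}
\omega=m|\Sigma|\quad\text{for an integer }m\geq1.
\end{equation}

Since $M$ is simply connected, $\Sigma$ separates $M$. Since $\reg\Sigma$ is connected, $M\setminus\Sigma$ has exactly two components. Call one of them $E$. Let $\nu$ be the outward normal, and let $d$ be the signed distance to $\Sigma$, negative in $E$.

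\subsection{Test functions}
A point of $\Sigma$ nearest to a point of $M\setminus\Sigma$ is regular. Indeed, its tangent cone lies in a half-space, so it is a multiple of a hyperplane, and the sheeting theorem of \cite{SS} applies. Therefore, for $\Phi\geq0$,
\begin{equation}\label{fermi}
\int_M\Phi=\int_{\reg\Sigma}\int_\R\Phi(\exp_y\tau\nu)\,J(y,\tau)\,d\tau\,dy .
\end{equation}
Here $J$ is the Jacobian of the normal exponential map, set equal to zero once the geodesic stops realizing the distance to $\Sigma$. The Heintze--Karcher comparison gives $c>0$ with
\begin{equation}\label{HK}
0\leq J(y,\tau)\leq(1-c\tau^2)_+ .
\end{equation}

Fix an orbit $O\subset\reg\Sigma$. By \eqref{cap}, there is a nonzero invariant function $\varphi\in C_c^\infty(\reg\Sigma\setminus O)$ with $0\leq\varphi\leq1$ and
\[
8\int_\Sigma|\nabla\varphi|^2\leq c\int_\Sigma\varphi^2 .
\]
Choose an invariant $\chi\in C_c^\infty(\reg\Sigma)$ with $0\leq\chi\leq1$, equal to $1$ near $O$, whose support is disjoint from that of $\varphi$. Let $K\subset\reg\Sigma$ be a compact invariant neighborhood of both supports.

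Choose $\delta>0$ so small that the normal tube $T$ of width $\delta$ over $K$ has three properties: its closure misses $S$; the nearest point projection $\pi:T\to K$ is smooth; and $|d\pi|\leq2$.

Consider functions $f=t+f_0$ on $\Sigma$, with $t$ constant and $f_0$ a linear combination of $\varphi$ and $\chi$. We require either $f_0=0$ or $|t|+|f_0|\leq\delta/2$. For $\ell<\delta/2$, define on $T$
\[
u_f=q_\ep(d-f\circ\pi),\qquad v_f=q_\ep(|d|-f\circ\pi).
\]
Outside $T$ use the same formulas with $t$ in place of $f\circ\pi$. The definitions agree on $\partial T$. The function $v_f$ is always invariant, and $u_f$ is invariant if $E$ is.

Since $\nabla(f\circ\pi)\perp\nabla d$, \eqref{fermi} and \eqref{HK} give, uniformly in $f$ as $\ep\to0$,
\begin{align}
\cE_\ep(u_f)&\leq\cA(f)+o(1),\qquad \cA(f):=\int_\Sigma(1-cf^2)_++4|\nabla f|^2,\label{eu}\\
\cE_\ep(v_f)&\leq2\int_{\{f>-\ell\}}\Big((1-cf^2)_++4|\nabla f|^2\Big)+o(1).\label{ev}
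\end{align}
Fix $0<a\leq\delta/8$ with $4ca^2\leq1$, and put $b=\frac c2\int_\Sigma\varphi^2$. Then
\begin{equation}\label{drop}
\begin{aligned}
\cA(t+s\varphi)&\leq|\Sigma|-b(s^2+t^2)&&\text{if }|s|,|t|\leq a\text{ and }st\geq0,\\
\cA(t)&\leq|\Sigma|-ba^2&&\text{if }|t|\geq a.
\end{aligned}
\end{equation}

Let $R>\operatorname{diam}M+1$. Define $\Gamma_+$ to be the piecewise linear path of functions
\[
a\varphi\ \longrightarrow\ a+a\varphi\ \longrightarrow\ a\ \longrightarrow\ R,
\]
and let $\Gamma_-$ be its negative. By \eqref{drop}, $\cA\leq|\Sigma|-ba^2$ along both paths.

\subsection{The two sides are invariant}

\begin{lemma}\label{sides}
The set $E$ is $G$-invariant.
\end{lemma}

\begin{proof}
Otherwise some element of $G$ exchanges the two components of $M\setminus\Sigma$. Then $u_*$ is constant, so $m$ is even and $\omega\geq2|\Sigma|$.

Let $f$ follow the piecewise linear path
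\[
-\ell\ \longrightarrow\ -\ell\chi\ \longrightarrow\ a\varphi-\ell\chi\ \longrightarrow\ a\varphi,
\]
and then $\Gamma_+$. The functions $v_f$ form a path from $1$ to $-1$ in $H^1_G$. On the first two segments, $f=-\ell$ on $\{\chi=1\}$. By \eqref{ev} and \eqref{drop}, the energy there is at most $2(|\Sigma|-|\{\chi=1\}|)+o(1)$. On the rest of the path it is at most $2(|\Sigma|-ba^2)+o(1)$. Thus $\omega<2|\Sigma|$, a contradiction.
\end{proof}

\subsection{Local minimality}
If $S=\emptyset$, Theorem \ref{minmax} is proved. Otherwise write $N_r=N_r(S)$, and choose $r>0$ with
\begin{equation}\label{rsmall}
N_r\cap T=\emptyset,\qquad 3|\Sigma\cap N_{2r}|\leq ba^2 .
\end{equation}
The following proposition completes the proof.

\begin{proposition}
The set $E$ minimizes perimeter in $N_r$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{largest} there is an invariant $F$ with $F\Delta E\subset N_{r'}$ for some $r'<r$, and with $P(F)=|\Sigma|-2\theta$ for some $\theta>0$. We construct paths showing that $\omega<|\Sigma|$, contrary to \eqref{mult}. Recall that $u_0=q_\ep(d)$.

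\emph{Step 1. There are invariant functions $w_\ep$, equal to $u_0$ outside a compact subset of $N_r$, with $\cE_\ep(w_\ep)\leq|\Sigma|-\theta+o(1)$.}

Mollify $1_F$ by the heat flow and take suitable regular level sets. This approximates $F$ by smooth invariant sets, in volume and in perimeter. Composing $q_\ep$ with their signed distances and taking a diagonal sequence gives invariant functions $\tilde w_\ep\to1-2\cdot1_F$ in $L^2$, with $|\tilde w_\ep|\leq1$ and $\cE_\ep(\tilde w_\ep)\to P(F)$.

By Modica's lower bound on open sets \cite{Mod}, the energy measures of $\tilde w_\ep$ converge to the perimeter measure of $F$. In the same way, using \eqref{eu}, those of $u_0$ converge to the perimeter measure of $E$.

Choose $r'<r_1<r_2<r$ with $|\Sigma\cap(\overline{N_{r_2}}\setminus N_{r_1})|<\theta$. Cut $N_{r_2}\setminus N_{r_1}$ into shells of width comparable to $\ep$. On a shell $A$, interpolate from $\tilde w_\ep$ to $u_0$ linearly in the distance to $S$. As $\sqrt W$ is Lipschitz on $[-1,1]$, the interpolant has energy in $A$ at most
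\[
C\Big(\cE_\ep(u_0;A)+\cE_\ep(\tilde w_\ep;A)+\ep^{-1}\int_A|u_0-\tilde w_\ep|^2\Big).
\]
The sum of these quantities over all shells is $o(\ep^{-1})$, so on some shell the quantity is $o(1)$. Let $w_\ep$ be $\tilde w_\ep$ inside that shell, the interpolant on it, and $u_0$ outside. Then $\cE_\ep(w_\ep)\leq P(F)+\theta+o(1)$, as required.

\emph{Step 2. The middle part of the path.}

For $|s|\leq a$, let $\tilde u_s$ equal $w_\ep$ on $N_r$ and $u_{s\varphi}$ elsewhere. By \eqref{rsmall}, $u_{s\varphi}=u_0$ on $N_r$. Hence
\[
\cE_\ep(\tilde u_s)=\cE_\ep(u_{s\varphi})+\cE_\ep(w_\ep)-\cE_\ep(u_0)\leq|\Sigma|-\theta+o(1).
\]

\emph{Step 3. Joining $u=u_{s\varphi}$ to $\tilde u=\tilde u_s$ for $s=\pm a$.}

Put $z_\lambda=q_\ep(d-\lambda)$ for $|\lambda|\leq R$, and $\alpha=\min(u,\tilde u)$. For $\beta\in\{u,\tilde u\}$, the path
\[
\lambda\longmapsto\max\big(\alpha,\min(\beta,z_\lambda)\big)
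\]
joins $\beta$ to $\alpha$ in $H^1_G$. It equals $u$ outside $N_r$. In $N_r$ its energy density agrees almost everywhere with that of $u$, $w_\ep$ or $z_\lambda$.

Points of $N_r$ have their nearest points on $\Sigma$ in $N_{2r}$. So \eqref{fermi} gives $\cE_\ep(z_\lambda;N_r)\leq|\Sigma\cap N_{2r}|+o(1)$. The same bound holds for $w_\ep$, because $\cE_\ep(w_\ep;N_r)\leq\cE_\ep(u_0;N_r)$ for small $\ep$. By \eqref{drop} and \eqref{rsmall}, the energy along these paths is at most $|\Sigma|-\frac13ba^2+o(1)$.

Now concatenate five paths: $u_f$ along $\Gamma_-$ reversed; Step 3 with $s=-a$; Step 2; Step 3 with $s=a$, reversed; and $u_f$ along $\Gamma_+$. The result joins $1$ to $-1$ in $H_G^1$. Therefore $\omega\leq|\Sigma|-\min(\theta,\frac13ba^2)$.
\end{proof}

\section{Regularity of perturbed minimizers}\label{S4}

Let $g$, $E$, $\Sigma$ be as in Theorem \ref{smoothing}. We may assume $S=\sing\Sigma\neq\emptyset$, so $n\geq7$. Write $N_r=N_r(S)$. Fix $r_4>0$ such that $E$ minimizes perimeter in $U=N_{r_4}$ and $\Sigma\not\subset U$.

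\subsection{An ordered family}
By the monotonicity formula, nonzero stationary integral $n$-varifolds in $M$ have mass at least some $m_0>0$. Choose $0<r_0<r_1<r_2<r_3<r_4$, and put $D_i=N_{r_i}$. We take $r_0$ so small that $|\Sigma\cap\overline{D_0}|<m_0$.

Let $h\geq0$ be a smooth invariant function whose zero set is $\overline{D_0}$. Let $E_t$ be given by Lemma \ref{largest} with $K=\overline{D_3}$, and put $\Sigma_t=\partial E_t$. Each $E_t$ is perimeter minimizing in $D_0$. Since $E$ minimizes $J_0$, we have $E\subset E_t$.

\begin{lemma}\label{conv}
$E_t\to E$ in $L^1$ as $t\to0$.
\end{lemma}

\begin{proof}
The decreasing limit $E'\supset E$ minimizes $J_0$. So $P(E')=P(E)$, and $E'$ also minimizes perimeter in $U$. By (M2), the set $\Sigma\cap\partial E'\cap U$ is open and closed in $\Sigma\cap U$. Since $\Sigma$ is connected and leaves $U$, every component of $\Sigma\cap U$ meets $U\setminus\overline{D_3}$, where the two sets agree. Hence $E'=E$ near $\Sigma$. Equality of the perimeters shows that $E'$ has no other boundary. Thus $E'=E$.
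\end{proof}

By (M1), there is $t_0>0$ such that the following hold for $0<t<t_0$.
\begin{itemize}
\item In a neighborhood of $\overline{D_2}\setminus N_{r_0/2}$, $\Sigma_t$ is the normal graph over $\Sigma$ of a smooth invariant function $v_t$. Moreover $v_t\to0$ smoothly as $t\to0$.
\item $|\Sigma_t\cap\overline{D_0}|<m_0$.
\end{itemize}
Let $I$ be the set of $t\in(0,t_0)$ at which $t\mapsto E_t$ is continuous in $L^1$. By monotonicity, $(0,t_0)\setminus I$ is countable. Below, $t'$ always ranges over $(0,t_0)$.

We record a consequence of the ordering. For $x\in\Sigma_t$,
\begin{equation}\label{mono}
\dist(x,\Sigma_{t'})\ \text{ is nondecreasing in }|t'-t|\text{ on each side of }t .
\end{equation}
Indeed, if $t'>t$, a ball about $x$ that misses $\Sigma_{t'}$ lies in $E_{t'}$, and hence in all later sets. For $t'<t$, use the complements.

\subsection{Separation of the leaves}

\begin{lemma}\label{linear}
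Let $t\in I$, and let $Y\subset\reg\Sigma_t\cap D_2$ be compact. There is $c_Y>0$ such that $\dist(y,\Sigma_{t'})\geq c_Y|t'-t|$ for all $y\in Y$ and all $t'$.
\end{lemma}

\begin{proof}
Every component $\Sigma'$ of $\reg\Sigma_t\cap D_2$ meets $\{h>0\}$. Otherwise $\Sigma'$ would be a minimal hypersurface in $\overline{D_0}$ whose closure adds only an $\cH^{n-1}$-null set. It would then be stationary in $M$ with mass less than $m_0$, which is impossible.

By \eqref{mono} it suffices to consider $t'$ close to $t$. Near any compact part of $\Sigma'$, the leaf $\Sigma_{t'}$ is then the graph of a function $v$, with $v\to0$ smoothly as $t'\to t$. Put $w=v/(t'-t)$, so that $w\geq0$. Subtracting the two mean curvature equations gives
\[
-\mathcal L_{t'}w=h(\exp_yv\nu)\geq0 ,
\]
where $\mathcal L_{t'}$ is a linear elliptic operator whose coefficients converge smoothly as $t'\to t$.

Suppose that $w(y_j)\to0$ for some $t'_j\to t$ and $y_j\to y\in\Sigma'$. The weak Harnack inequality, along chains of balls, gives $w\to0$ in $L^1_{\rm loc}(\Sigma')$. Testing the equation yields $h=0$ on $\Sigma'$, a contradiction. Finally, $\dist(y,\Sigma_{t'})=(1+o(1))|v(y)|$.
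\end{proof}

Fix $0<\alpha<\kappa-1$, with $\kappa$ as in Lemma \ref{jacobi}.

\begin{proposition}\label{holder}
Let $t\in I$ and $x\in\sing\Sigma_t\cap D_0$. There is $C_x$ such that
\[
|t'-t|\leq C_x\dist(x,\Sigma_{t'})^{2+\alpha}\qquad\text{for all }t'.
\]
\end{proposition}

\begin{proof}
Blow-ups of $\Sigma_t$ at $x$ are nonflat minimizing cones. By Lemma \ref{jacobi} and (M4), the compact set $\cR(\Sigma_t,x,r)$ is nonempty for small $r$. For $t'\neq t$ put
\[
\delta_{t'}(r)=r^{-1}\min\{\dist(y,\Sigma_{t'}):y\in\cR(\Sigma_t,x,r)\}.
\]
This is positive by Lemma \ref{linear}. Fix $\Lambda>1$ with $2C_0\leq\Lambda^{\kappa-1-\alpha}$. We claim that there are $\bar r,\eta,L>0$ such that, for $r\leq\bar r$ and $t'\neq t$:
\begin{itemize}
\item[(a)] if $\delta_{t'}(r)\leq\eta$, then $\delta_{t'}(\Lambda r)\leq\Lambda^{-2-\alpha}\delta_{t'}(r)$;
\item[(b)] if $\dist(x,\Sigma_{t'})\leq r/L$, then $\delta_{t'}(r)\leq\eta$.
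\end{itemize}

Suppose (a) fails for some $s_j\to0$ and $t_j$ with $\delta_{t_j}(s_j)\to0$. Rescale about $x$ by $1/s_j$. Along a subsequence, $E_t$ converges to a set $E_C$ bounded by a nonflat minimizing cone $C$. The sets $E_{t_j}$ converge to a minimizer $F$ nested with $E_C$. The points $y_j$ realizing $\delta_{t_j}(s_j)$ converge to a point $y\in\cR(C,0,1)\cap\partial F$. By (M3), $F=E_C$.

So the rescaled $\Sigma_{t_j}$ are graphs of functions $\xi_j$ of one sign over domains of the rescaled $\Sigma_t$ that exhaust $\reg C$. By the Harnack inequality and the connectedness of $\reg C$, the quotients $\xi_j/\xi_j(y_j)$ subconverge to a positive Jacobi field $u$ with $u(y)=1$. Let $z$ be as in Lemma \ref{jacobi}. Points converging to $\Lambda z$ are admissible in the definition of $\delta_{t_j}(\Lambda s_j)$ for large $j$, by (M4). Hence
\[
\limsup_{j\to\infty}\frac{\delta_{t_j}(\Lambda s_j)}{\delta_{t_j}(s_j)}\leq\frac{u(\Lambda z)}{\Lambda}\leq C_0\Lambda^{-1-\kappa}\leq\tfrac12\Lambda^{-2-\alpha},
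\]
a contradiction. This proves (a) and fixes $\eta$.

If (b) fails for $s_j\to0$ and $L_j\to\infty$, the same rescaling gives $0\in\partial F$. Again $F=E_C$ by (M3), so $\delta_{t_j}(s_j)\to0$, a contradiction. After decreasing $\bar r$, the claim follows.

Put $s=\dist(x,\Sigma_{t'})$. For every integer $k\geq0$ with $Ls\leq\bar r\Lambda^{-k}$, (b) and $k$ applications of (a) give $\delta_{t'}(\bar r)\leq\eta\Lambda^{-k(2+\alpha)}$. Thus $\delta_{t'}(\bar r)\leq Cs^{2+\alpha}$ whenever $Ls\leq\bar r$. On the other hand, Lemma \ref{linear} gives $\delta_{t'}(\bar r)\geq c'|t'-t|$ for some $c'>0$. This proves the estimate when $Ls\leq\bar r$. When $Ls>\bar r$, it holds after enlarging $C_x$.
\end{proof}

\subsection{The singular set in the orbit space}
For $p\in M$, let $Q_p$ be the image under $\exp_p$ of a small ball in the $G_p$-fixed subspace of $\mathbf N_p$. By the slice theorem, $G\cdot Q_p$ is a neighborhood of $p$ in its orbit type stratum. So countably many of the sets $G\cdot Q_p$ cover $M$. For $x\in Q_p$ we have $G_x=G_p$. Moreover, $T_xQ_p$ consists of $G_x$-fixed vectors and meets $T_x(G\cdot x)$ only at $0$.

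Fix one $Q=Q_p$, and set
\[
Z=\{x\in Q\cap D_0:\ x\in\sing\Sigma_t\text{ for some }t\in I\}.
\]
By Proposition \ref{holder}, each $x\in Z$ lies on only one leaf. Call its parameter $\tau(x)$, and let $\Theta(x)$ be the density of that leaf at $x$.

\begin{proposition}\label{dim}
The Hausdorff dimension of $Z$ is at most $2$.
\end{proposition}

\begin{proof}
We may assume $\dim Q>2$, and we work in coordinates on $Q$. We first prove:
\begin{itemize}
\item[($*$)] For $x\in Z$ and $\eta>0$ there is $\varrho>0$ such that, for each $r<\varrho$, the set
\[
\{x'\in Z\cap B_r(x):|\Theta(x')-\Theta(x)|<\varrho\}
\]
lies within $\eta r$ of some $2$-plane through $x$.
\end{itemize}

Suppose ($*$) fails at radii $s_j\to0$, with density tolerances tending to zero. Along a subsequence, the rescalings of $E_{\tau(x)}$ by $1/s_j$ converge to a set $E_C$ bounded by a cone $C$. By Lemma \ref{spine}, $\spine C\cap T_xQ$ is contained in a $2$-plane $\Pi\subset T_xQ$. There are points $x_j\in Z\cap B_{s_j}(x)$ with $\Theta(x_j)\to\Theta(x)$ whose rescalings converge to some $y\in T_xQ\setminus\Pi$.

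The rescaled sets $E_{\tau(x_j)}$ subconverge to a minimizer $F$ nested with $E_C$, whose density at $y$ is at least $\Theta(x)$. Any blow-down of $F$ is a cone nested with $E_C$, so it equals $E_C$ by (M3). Thus $F$ has density $\Theta(x)$ at infinity. The equality case of the monotonicity formula gives $F=y+E_C$.

By scaling, the sets $\lambda y+E_C$, $\lambda>0$, are all nested with $E_C$ in the same direction. So the Jacobi field $\langle y,\nu\rangle$ does not change sign on $\reg C$. It is homogeneous of degree zero. By the strong maximum principle and Lemma \ref{jacobi}, it vanishes. Hence $y\in\spine C\cap T_xQ\subset\Pi$, a contradiction. This proves ($*$).

We finish with the covering argument of \cite[Section 7]{FRS}. Fix $s>2$. A subset of $B_r$ lying within $\eta r$ of a $2$-plane is covered by at most $C\eta^{-2}$ balls of radius $C\eta r$ centered in that subset, where $C=C(Q)$. Choose $\eta$ with $C\eta<\frac12$ and $C\eta^{-2}(C\eta)^s<\frac12$.

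Split $Z$ into countably many pieces such that, on each piece and for some integer $k$, ($*$) holds with $\varrho=1/k$ and $\Theta$ varies by less than $1/k$. On a piece, each refinement of a cover by small balls centered in the piece at least halves the sum of the $s$-th powers of the radii. So each piece is $\cH^s$-null.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{smoothing}]
Let $Z_k=\{x\in Z:C_x\leq k\}$. Proposition \ref{holder} gives
\[
|\tau(x)-\tau(x')|\leq k\dist(x,x')^{2+\alpha}\qquad\text{for }x,x'\in Z_k .
\]
Proposition \ref{dim} gives $\cH^{2+\alpha}(Z_k)=0$. So $\tau(Z_k)$, and hence $\tau(Z)$, has Lebesgue measure zero.

The singular set of each leaf is invariant, and countably many sets $G\cdot Q$ cover $M$. Therefore $\Sigma_t$ is smooth in $D_0$, and hence in $D_2$, for almost every $t\in(0,t_0)$. Let $t\to0$ through such values.

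Choose an invariant cutoff function $\psi$ on $\Sigma$, equal to $1$ near $\Sigma\cap\overline{D_1}$ and supported in $D_2$. Let $\widehat\Sigma_t$ agree with $\Sigma_t$ in $D_1$, with the graph of $\psi v_t$ in the transition region, and with $\Sigma$ elsewhere. This is a smooth, closed, embedded hypersurface. It bounds an invariant open set, and these sets converge to $E$.

The mean curvature $H_t$ of $\widehat\Sigma_t$ vanishes in $D_0$ and outside $D_2$. So it is supported on the graph over a fixed compact subset of $\reg\Sigma$, and it tends to zero smoothly there. Over a slightly larger set, $\widehat\Sigma_t$ has a normal tube of fixed width. On this tube the signed distance $d_t$ and the projection $\pi_t$ are bounded in every $C^k$. Define
\[
f_t=-\tfrac1n\,\zeta(d_t)\,d_t\,(H_t\circ\pi_t)
\]
on the tube and $f_t=0$ elsewhere, where $\zeta$ is a fixed cutoff equal to $1$ near $0$. Then $f_t$ is smooth and invariant, and $f_t\to0$ in $C^\infty$. The mean curvature of $\widehat\Sigma_t$ for $e^{2f_t}g$ is $e^{-f_t}(H_t+n\partial_\nu f_t)=0$.
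\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal O\subset\mathcal M^G_+$ consist of the metrics admitting a nondegenerate, smooth, closed, embedded minimal hypersurface that bounds an invariant domain. By the implicit function theorem, such a hypersurface continues to all nearby metrics as the unique small minimal graph. If the nearby metric is invariant, then uniqueness makes the graph invariant. So $\mathcal O$ is open.

Let $g\in\mathcal M_+^G$. By Theorems \ref{minmax} and \ref{smoothing}, there are conformal invariant metrics $g'$, arbitrarily close to $g$, with a smooth minimal hypersurface $\Sigma'$ bounding an invariant domain. They still have positive Ricci curvature.

Let $\phi$ be a smooth invariant function equal to $\dist_{g'}(\cdot,\Sigma')^2$ near $\Sigma'$. The hypersurface $\Sigma'$ remains minimal for $e^{2\lambda\phi}g'$, and its Jacobi operator $L$ becomes $L-2n\lambda$. This operator is invertible for all small $\lambda\neq0$. Hence $g$ is a smooth limit of conformal metrics in $\mathcal O$.
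\end{proof}

\end{document}
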